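\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\lon}{\longrightarrow}
\newcommand{\bu}{\bullet}
\newcommand{\p}{\partial}
\newcommand{\ot}{\otimes}
\newcommand{\K}{{\mathbb K}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\sA}{{\mathsf A}}
\newcommand{\sB}{{\mathsf B}}
\newcommand{\sC}{{\mathsf C}}
\newcommand{\sD}{{\mathsf D}}
\newcommand{\sH}{{\mathsf H}}
\newcommand{\sL}{{\mathsf L}}
\newcommand{\sR}{{\mathsf R}}
\newcommand{\ST}{\mathcal{ST}}
\newcommand{\Grav}{\mathcal{G}rav}
\newcommand{\ChGrav}{\mathcal{C}h\mathcal{G}rav}
\newcommand{\RGra}{\mathcal{RG}ra}
\newcommand{\LoB}{\mathcal{L}\mathit{ieb}^\diamond}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\al}{\alpha}
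\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\sip}{\smallskip}

\begin{document}
\sloppy

\title{From string topology to Kontsevich's compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S.\ Merkulov's chain string topology properad $\ST_{3-d}$ produces operations on the
reduced equivariant homology of the free loop space of a simply connected closed
$d$-manifold. He found several families of classes in its cohomology and asked for
all of it. We identify $H^\bu(\ST_d)$, in every genus, arity and degree, with the
homology of an explicit pair of spaces built from M.\ Kontsevich's compactification
of $\cM_{g,m+n}$. For one output or one input the answer is the homology of the locus
of irreducible curves. We also (i) find the Betti numbers in a range which grows with
the genus, (ii) find all of them in genus zero with two outputs, (iii) determine the
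morphism from the gravity properad, which turns out to vanish on operations with
several outputs, and (iv) show that the classes of lowest degree act faithfully for
connected sums of products of spheres, while those of high degree never act.
\end{abstract}

\maketitle
\markboth{}{}

{\small\tableofcontents}

{\Large
\section{\bf Introduction}
}

Our goal is to find the whole cohomology of a dg properad which supplies universal
operations on the reduced equivariant homology $\bar H_\bu^{S^1}(LM)$ of the free loop
space of a simply connected closed manifold $M$. The first such operations are due to
M.\ Chas and D.\ Sullivan \cite{CS1,CS2}. They include an involutive Lie bialgebra
structure and a family of brackets governed by E.\ Getzler's gravity operad
\cite{Ge,We}. The bialgebra was described in terms of a Poincar\'e duality model of
$M$ by X.\ Chen, F.\ Eshmatov and W.\ L.\ Gan \cite{CEG}, and by F.\ Naef and
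T.\ Willwacher \cite{NW}.

\sip

S.\ Merkulov introduced in \cite{Me1} a dg properad of ribbon graphs $\ChGrav_d$ whose
cohomology $\Grav_d$ is the homology of the moduli spaces $\cM_{g,m+n}$. In \cite{Me2}
he constructed a quotient
$$
\ChGrav_d\lon \ST_d
$$
such that $H^\bu(\ST_{3-d})$ acts on $\bar H_\bu^{S^1}(LM)$ when $\dim M=d$. He proved
that $H^\bu(\ST_d)$ receives a non-trivial morphism from the properad $\LoB_d$ of
involutive Lie bialgebras, contains the gravity operad, and contains four classes with
one black vertex. The computation of the entire cohomology was left as an open problem.

\sip

The complexes $\ST_d$ are relatives of the complexes of Sullivan diagrams
\cite{TZ,WW}, which model the harmonic compactification of moduli space \cite{EK}.
For Sullivan diagrams with one white vertex, F.\ J.\ Boes and D.\ Egas Santander proved
connectivity and genus stability theorems \cite{BE}; see also \cite{Bo}. In $\ST_d$
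there is any number of white vertices, they carry no base points, and purely black
boundaries are set to zero. We know of no earlier computation of $H^\bu(\ST_d)$ beyond
the case of ribbon trees.

\sip

Consider the part of $\ST_d$ of genus $g$ with $m$ outputs and $n$ inputs, and put
$$
N:=m+n,\qquad k:=2g-2+N,\qquad
\sH_a(g;m,n):=H^{(3-d)k-a}\big(\ST_d(g;m,n)\big).
$$
These groups do not depend on $d$ and vanish for $a>2k$. Let $K_{g,N}$ be Kontsevich's
compactification of $\cM_{g,N}$, with the marked points divided into $n$ in-points and
$m$ out-points. Let $X_{g;m,n}$ be the space of pairs $(C,t)$, where $C\in K_{g,N}$ and
$t=(t_{ij})$ is a non-negative $n\times m$ matrix with total sum $1$, such that
\begin{center}
$t_{ij}=0$ unless the in-point $i$ and the out-point $j$\\
lie on the same irreducible component of $C$.
\end{center}
Let $X'_{g;m,n}$ be the subspace where $t$ has a zero row or a zero column. Our main
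result, proven in \S 3, is an isomorphism
\begin{equation}\label{main}
\sH_a(g;m,n)\simeq H_{a-1}\big(X_{g;m,n},X'_{g;m,n}\big).
\end{equation}
For $m=1$ or $n=1$ the right hand side is $H_{a-N+1}(K^{irr}_{g,N})$, where
$K^{irr}_{g,N}\subset K_{g,N}$ is the open set of irreducible curves.

\sip

In \S\S 3--5 we show further that
\begin{itemize}
\item[(i)] for $a<g+\max(m,n)$ the dimension of $\sH_a(g;m,n)$ is the coefficient of
$t^a$ in $t^{N-1}(1-t^2)^{-N}$;
\item[(ii)] the Poincar\'e polynomial of $\sH_\bu(0;2,n)$ is given by the closed formula
(\ref{genus0});
\item[(iii)] the morphism $\Grav_d\to H^\bu(\ST_d)$ is zero for $m\geq 2$, and is induced
by the embedding $\cM_{g,N}\subset K_{g,N}^{irr}$ for $m=1$;
\item[(iv)] the classes with $a<k$ act by zero for every $M$, while $\sH_{2k}(g;m,n)$
acts faithfully for the connected sum of $3k$ copies of $S^2\times S^{d-2}$, $d\geq 4$.
\end{itemize}

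Formula (\ref{main}) is an answer of the same kind as the one known for $\Grav_d$. It
does not give closed expressions for all the Betti numbers. We also leave open which
classes with $k\leq a<2k$ act non-trivially for some manifold.

\subsection{Notation}
The ground field $\K$ has characteristic zero. Homology is taken with coefficients in
$\K$ and, unlike in \cite{Me2}, is graded non-negatively. For a finite set $Y$ we write
$\det Y$ for the top exterior power of its linear span. Coinvariants of a $G$-module
$V$ are denoted by $V_G$, and the chains on the order complex $|\cP|$ of a poset by
$C_\bu(\cP)$.

\sip

We assume that $m,n\geq 1$ and $k\geq 1$; this omits only the unit of $\ST_d$. We fix a
closed oriented surface $S$ of genus $g$ with a set $P=I\sqcup O$ of $n$ in-points and
$m$ out-points. The mapping class group of $S$ fixing $P$ pointwise is denoted by $G$.

\bigskip

{\Large
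\section{\bf A brief description of $\ST_d$ in terms of arcs}
}

\subsection{Ribbon graphs}
We recall the definitions from \cite{Me1,Me2}. The complex $\ChGrav_d(g;m,n)$ is spanned
by oriented connected ribbon graphs of genus $g$ with $m$ labelled boundaries, $n$
labelled white vertices, and unlabelled black vertices of valency at least $3$. The
differential $\delta$ splits a new black vertex off a vertex of either colour. A graph
with $b$ black vertices has $k+b$ edges and cohomological degree $(1-d)k+b$. We use
instead the homological degree
$$
a:=2k-b.
$$

For $d$ odd an orientation is a generator $o$ of $\det(V_\bu\sqcup H)$, where $V_\bu$ is
the set of black vertices and $H$ the set of half-edges. Up to an overall sign in each
degree, a term of $\delta$ has the orientation $v\wedge h\wedge h'\wedge o$. Here $v$ is
the new vertex and $\{h,h'\}$ is the new edge, with $h'$ attached to $v$. For $d$ even
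one orders the edges instead. The two conventions give isomorphic complexes \cite{Me1}.
The isomorphism multiplies each graph by a sign, which comes from the canonical
orientation of $H_\bu(S;{\mathbb R})$. We therefore use the odd convention.

\sip

Let $\cJ$ be the span of the graphs which have a black vertex of valency $\geq 4$ or a
{\em black boundary}, that is, a boundary passing through no white vertex. It is an
ideal, and
$$
\ST_d=\ChGrav_d/(\cJ+\delta\cJ).
$$

Let $\sR$ be the complex spanned by isotopy classes of the above graphs embedded in $S$,
with the white vertices at the points of $I$ and with one point of $O$ in each
complementary disc, according to the labels. Then $\sR_G=\ChGrav_d(g;m,n)$. The
stabilizer of an embedded graph is its finite automorphism group. Hence $\sR$ is a
bounded complex of projective $\K[G]$-modules.

\subsection{Arc systems}\label{arcs}
An {\em arc}\, is an isotopy class of embedded paths or loops in $S$ with ends in $P$ and
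interior in $S\setminus P$; loops bounding an unmarked disc are excluded. An
{\em arc system}\, is a non-empty set of arcs which can be drawn with disjoint
interiors. Arc systems are the simplices of the arc complex $\cA$. The {\em regions}\, of
a system are the components of $S$ cut along it. A system is {\em bipartite}\, if each
of its arcs joins $I$ to $O$. It {\em covers}\, $T\subset P$ if each point of $T$ is an
end of one of its arcs.

\sip

Let $\sB$ be spanned by the oriented bipartite systems which cover $P$, a system of $a$
arcs having degree $a$. The differential is the simplicial one, with the terms which do
not cover $P$ omitted. Let $\sB^{in}$ be defined in the same way from the systems which
cover $I$. There is a projection $\sB^{in}\to\sB$.

\sip

We view a subset $E\subset I\times O$ as a graph on $P$, and call it {\em covering}\, if
it has no isolated vertex. Let $\sL=\bigoplus_E\det E$ be the similar complex of covering
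subsets, graded by $\# E$. Passing from arcs to their ends is a simplicial map, so it
gives a chain map
\begin{equation}\label{ends}
\sB\lon \sL,
\end{equation}
which kills any system containing two arcs with the same ends.

\sip

Up to a shift by one, $\sL$ is the chain complex of the simplex of matrices $t$ relative
to the matrices with a zero row or column. Row and column sums map this pair to
$\Delta^{n-1}\times\Delta^{m-1}$ relative to its boundary. This map has convex fibres and
the section $(x,y)\mapsto (x_iy_j)$, so it is a homotopy equivalence of pairs. Thus
\begin{equation}\label{HL}
H_\bu(\sL)\ \text{is one-dimensional and lies in degree}\ N-1.
\end{equation}

\subsection{From graphs to arcs}
Let $\Ga\in\sR$ have only trivalent black vertices. From each corner at a white vertex
draw an arc to the out-point of the disc containing that corner. Counting half-edges
shows that there are $2(k+b)-3b=a$ such arcs. Their regions correspond to the components
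of $\Ga\setminus I$. No region is an unmarked bigon, since the corresponding component
would be a trivalent tree with one leg. So the arcs are pairwise non-isotopic and form a
bipartite system $\Phi(\Ga)$ covering $I$. It covers $P$ if and only if $\Ga$ has no black
boundary. On all other graphs we put $\Phi=0$.

\sip

This is R.\ Kaufmann's description of Sullivan diagrams by arcs \cite{Ka}; see also
\cite[Remark 2.15]{WW}. We check it in the present setting.

\subsubsection{\bf Proposition}\label{STarcs}
{\em With suitable signs, $\Phi:\sR\to\sB^{in}$ is an equivariant chain map. It induces an
isomorphism $\ST_d(g;m,n)\simeq \sB_G$.}

\begin{proof}
If a black vertex $v$ has half-edges $h_1,h_2,h_3$ in cyclic order, then
$[v]:=v\wedge h_1\wedge h_2\wedge h_3$ is even and canonical. Removing these factors
leaves an ordering of the half-edges at white vertices. We name each white corner by the
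half-edge preceding it, and so obtain an orientation of $\Phi(\Ga)$.

A term of $\delta\Ga$ not killed by $\Phi$ pulls two consecutive half-edges $h_1,h_2$ off
a white vertex. This deletes the arc in the corner between them. The orientation
$h_1\wedge h_2\wedge o'$ becomes
$$
v\wedge h\wedge h'\wedge h_1\wedge h_2\wedge o'=-[v]\wedge h\wedge o',
$$
and $h$ now names the corner formerly named by $h_2$. Up to a global sign this is the
simplicial differential. A univalent white vertex contributes no term, in agreement with
the definition of $\sB^{in}$.

Now let $\Ga$ have one four-valent black vertex, the other black vertices being trivalent.
The two splittings of that vertex have the same arc system. They induce opposite
orientations on it, because a cyclic shift of four half-edges is odd. So
$\Phi\delta\Ga=0$. For all remaining graphs every term of $\delta\Ga$ is killed by $\Phi$.
Hence $\Phi$ is a chain map.

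Since $\delta$ preserves black boundaries, this also describes the quotient of $\sR$ by
$\cJ+\delta\cJ$. It is spanned by the graphs with trivalent black vertices and no black
boundary, modulo flips of edges joining two distinct black vertices.

Fix a bipartite system $\be$ covering $P$. In-corners and out-corners alternate along the
boundary of each region, and no region is a bigon. A graph over $\be$ is a choice, in
each region, of a trivalent spine with one leg at each in-corner. In a quadrilateral the
spine is a single edge. In any other region such spines are dual to triangulations with
vertices at the out-corners, the in-corners being smoothed. These triangulations exist
and are connected by flips \cite{Hat}. So the quotient of $\sR$ is $\sB$, and it remains
to take coinvariants.
\end{proof}

In particular $\sH_a(g;m,n)\simeq \sH_a(g;n,m)$.

\bigskip

{\Large
\section{\bf From string topology to Kontsevich's compactification}
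}

\subsection{A chain model for the pair $(X,X')$}
Take a stable curve and form the union of its unmarked irreducible components. Contract
each connected component of this union to a point, remembering only its arithmetic genus.
The space $K_{g,N}$ is the quotient of $\overline{\cM}_{g,N}$ which identifies curves with
isomorphic contractions. We use the following result of M.\ Kontsevich and E.\ Looijenga;
another proof, in the dual language of stable ribbon graphs, is given in \cite{Zv}.

\subsubsection{\bf Theorem \cite{Ko,Lo}}\label{KL}
{\em Let $|\cA|^\circ$ be the union of the open simplices of all arc systems covering $P$.
Then $|\cA|^\circ/G$ is homeomorphic to the product of $K_{g,N}$ and an open
$(N-1)$-simplex. On the curves corresponding to a system $\al$, two marked points share an
irreducible component if and only if they lie in the same connected component of $\al$.
These curves belong to $\cM_{g,N}$ if and only if all regions of $\al$ are discs.}

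\medskip

For a covering subset $E$, let $U_E\subset K_{g,N}$ be the open set of curves on which $i$
and $j$ share an irreducible component for every $(i,j)\in E$. Let $\cP_E$ be the poset of
arc systems, not necessarily bipartite, in which $i$ and $j$ are joined by a chain of arcs
for every $(i,j)\in E$. All such systems cover $P$. Form the total complex
$$
\sA:=\bigoplus_{E\ \text{covering}}\det E\ot C_\bu(\cP_E).
$$
A generator $(E;\al_0\subsetneq\dots\subsetneq\al_q)$ has degree $\#E+q$. The part of the
differential which deletes $e\in E$ uses the inclusion $\cP_E\subset\cP_{E\setminus e}$, and
is zero if $E\setminus e$ is not covering.

\subsubsection{\bf Lemma}\label{model}
{\em One has $H_a(\sA_G)\simeq H_{a-1}(X_{g;m,n},X'_{g;m,n})$.}

\begin{proof}
The poset $\cP_E$ is closed upwards. Hence the union of its open simplices deformation
retracts equivariantly onto $|\cP_E|$: in the barycentric subdivision, shrink the
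coordinates of the vertices outside $\cP_E$. By Theorem \ref{KL} we get homotopy
equivalences $|\cP_E|/G\to U_E$ compatible with inclusions.

Let $\Delta^E$ be the simplex of matrices supported in $E$. The inclusions
$U_E\times\Delta^E\subset X_{g;m,n}$ and the cross product give a map from $\sA_G$ to the
relative singular chains, lowering the degree by one. Filter the source by $\#E$, and the
target by the number of non-zero entries of $t$. Pushing $t$ radially towards the boundary
of a face stays within $X_{g;m,n}$. So, by excision, the graded pieces of the target have
homology $\bigoplus_E H_\bu(U_E\times(\Delta^E,\p\Delta^E))$, summed over covering $E$. Our
map is therefore a quasi-isomorphism on the graded pieces.
\end{proof}

It remains to compare $\sA_G$ with $\sB_G$. An equivariant quasi-isomorphism would not be
enough, because arc systems can have infinite stabilizers. We obtain an equivariant
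homotopy equivalence by comparing the two complexes in all subsurfaces at once.

\subsection{Spans of arc systems}
By a {\em circle}\, we mean an isotopy class of simple closed curves in $S\setminus P$ which
bound no disc with fewer than two marked points. An arc {\em misses}\, a circle if they can
be drawn disjointly. The {\em span}\, $\langle\al\rangle$ of a system $\al$ covering $P$ is
the set of arcs which miss every circle missed by $\al$. For systems covering $P$ the
definition gives
\begin{equation}\label{span}
\be\subset\langle\al\rangle\quad\Longleftrightarrow\quad
\langle\be\rangle\subset\langle\al\rangle .
\end{equation}

Let $\Sigma(\al)$ be a regular neighbourhood of $\al$ together with all complementary discs.
A disc bounded by a component of $\p\Sigma(\al)$ contains an arc of $\al$, and hence at least
two marked points. So $\p\Sigma(\al)$ consists of circles missed by $\al$. Conversely, any
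circle missed by $\al$ can be pushed off $\Sigma(\al)$. It follows that $\langle\al\rangle$
is the set of arcs which miss $\p\Sigma(\al)$, that is, which can be drawn in $\Sigma(\al)$.
This has two consequences.
\begin{itemize}
\item[(a)] Two distinct marked points are joined by an arc of $\langle\al\rangle$ if and only
if they lie in the same connected component of $\al$.
\item[(b)] The stabilizer of $\al$ in $G$ acts on $\langle\al\rangle$ through a finite group.
Indeed, a mapping class fixing each arc of $\al$ with its direction has a representative
which is the identity on $\Sigma(\al)$.
\end{itemize}

For a span $F$ let $\cP_E(F)$ consist of the elements of $\cP_E$ contained in $F$. For
$T\subset P$ let $\cB_T(F)$ be the poset of bipartite systems contained in $F$ and having all
their ends in $T$. The next proof uses A.\ Hatcher's surgery \cite{Hat} and its one-sided
variant \cite{HV}.

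\subsubsection{\bf Lemma}\label{surgery}
{\em Each of the posets $\cP_E(F)$ and $\cB_T(F)$ is empty or contractible.}

\begin{proof}
Let $F=\langle\al\rangle$ and $\tau\in\cP_E(F)$. We show that the inclusion $f$ of any finite
subposet $Y\subset\cP_E(F)$ is null-homotopic.

Draw $\p\Sigma(\al)$, $\tau$ and all arcs occurring in $Y$ as geodesics of a complete hyperbolic
metric of finite area on $S\setminus P$. After a small perturbation, the arcs cross $\tau$ at
distinct points. We have obtained a finite set of paths disjoint from $\p\Sigma(\al)$. To each
$y\in Y$ is assigned, monotonically, a subset $r(y)$ of paths with disjoint interiors, and $f(y)$
is the set of arcs they represent. We argue for all data of this kind, by induction on the total
number of crossings with $\tau$. Trivial loops are allowed in $r(y)$ and are ignored in $f(y)$.

If there are no crossings, then $f(y)\subset f(y)\cup\tau\supset\tau$ is a null-homotopy.
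Otherwise choose a crossed arc $\ga\in\tau$ and an end $p$ of $\ga$. Let $v$ be the path which
crosses $\ga$ nearest to $p$. Define paths $v'$ and $v''$ which leave $p$ along the two sides of
$\ga$, turn just before that crossing, and follow $v$ to its two ends.

No path crosses the initial segment of $\ga$. Hence $v'$ and $v''$ can be drawn disjoint from each
other, from $v$, from $\p\Sigma(\al)$, and from every path disjoint from $v$. Together they cross
$\tau$ once less than $v$ does.

In every $r(y)$ containing $v$, first add $v',v''$ and then remove $v$. This gives monotone maps
$f\leq f^+\geq f'$. They take values in $\cP_E(F)$, because $v'\cup v''$ still connects the ends of
$v$. So $f$ is homotopic to $f'$, which has fewer crossings.

For $\cB_T(F)$ let $\tau$ be a single arc $\ga$, and let $p$ be its in-end. Of $v'$ and $v''$ keep
only the path going to the out-end of $v$. It is bipartite with ends in $T$, and the same induction
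applies.
\end{proof}

\subsection{Two projective resolutions}
Let $\cO$ be the category whose objects are the spans, and whose morphisms $F\to F'$ are the maps
of sets obtained by restricting elements of $G$. An {\em $\cO$-module}\, is a functor from $\cO$ to
vector spaces. This category plays the role of the orbit category in Bredon homology.

\sip

For a span $F$ let $E(F)\subset I\times O$ be the set of pairs joined by an arc of $F$. Let
$\sA(F)\subset\sA$ and $\sB(F)\subset\sB$ be spanned by the generators all of whose arcs lie in $F$.
Let $\sL(F)\subset\sL$ be spanned by the covering subsets of $E(F)$. These are bounded complexes of
$\cO$-modules, with morphisms acting on $\sL(-)$ by inclusions. By (a), the poset $\cP_E(F)$ is
non-empty if and only if $E\subset E(F)$. So the augmentations of the complexes $C_\bu(\cP_E(F))$
and the map (\ref{ends}) give morphisms
\begin{equation}\label{zigzag}
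\sA(-)\lon \sL(-)\longleftarrow \sB(-).
\end{equation}

\subsubsection{\bf Proposition}\label{resolutions}
{\em Both morphisms in (\ref{zigzag}) are quasi-isomorphisms, and $\sA(-)$ and $\sB(-)$ are complexes
of projective $\cO$-modules.}

\begin{proof}
For the left morphism, filter by $\#E$ and apply Lemma \ref{surgery}.

For the right one, fix $F$ and $T\subset P$. Consider the simplicial complex with face poset
$\cB_T(F)$, and its map to the full simplex on the pairs in $E(F)$ with both ends in $T$. By
Lemma \ref{surgery} the two complexes are both empty or both contractible. So the map of augmented
chain complexes is a quasi-isomorphism. Filter these chain complexes by the number of points of $T$
which occur as ends. The graded pieces are indexed by the subsets $T'\subset T$, and are spanned by
the simplices whose set of ends is exactly $T'$. By induction on $\#T$ and the five lemma, the map is
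a quasi-isomorphism on the piece $T'=T$. For $T=P$ this is $\sB(F)\to\sL(F)$.

Now let $\xi$ be a generator of $\sA$ or $\sB$, and let $\al$ be the largest arc system occurring in
it. By (b), the stabilizer of $\xi$ acts on $\langle\al\rangle$ through a finite group $\Aut(\xi)$. By
(\ref{span}), the translates of $\xi$ lying in $F$ correspond to
$\Hom_\cO(\langle\al\rangle,F)/\Aut(\xi)$. Hence the orbit of $\xi$ spans the module
$$
\K\big\langle\Hom_\cO(\langle\al\rangle,-)\big\rangle\ot_{\Aut(\xi)}or(\xi),
$$
where $or(\xi)$ is the orientation line. In characteristic zero this is a direct summand of a
representable module, so it is projective. Each term of $\sA(-)$ and $\sB(-)$ is a direct sum of such
modules.
\end{proof}

Two bounded complexes of projectives which map quasi-isomorphically to the same complex are homotopy
equivalent over it. We evaluate this equivalence on the set of all arcs, which is the span of any
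triangulation. The result is a $G$-equivariant chain homotopy equivalence
\begin{equation}\label{equiv}
\sB\simeq\sA,
\end{equation}
compatible up to equivariant homotopy with the maps to $\sL$. It passes to coinvariants. Together with
Proposition \ref{STarcs} and Lemma \ref{model}, this proves our main result.

\subsubsection{\bf Theorem}\label{maintheorem}
{\em For all $d\in{\mathbb Z}$, $g\geq 0$ and $m,n\geq 1$ with $k=2g-2+m+n\geq 1$, and for all $a$,}
$$
H^{(3-d)k-a}\big(\ST_d(g;m,n)\big)\simeq H_{a-1}\big(X_{g;m,n},X'_{g;m,n}\big).
$$

If $m=1$ or $n=1$, the only covering subset is $E=I\times O$. It has $N-1$ elements, and
$U_E=K^{irr}_{g,N}$.

\subsubsection{\bf Corollary}\label{irr}
{\em One has $\sH_a(g;1,n)\simeq\sH_a(g;n,1)\simeq H_{a-n}(K^{irr}_{g,n+1})$.}

\subsection{An application in genus zero}
Since $K^{irr}_{0,N}=\cM_{0,N}$, the Corollary recovers the gravity operad in genus zero. For several
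outputs one can filter $\sA_G$ by $\#E$, which gives a spectral sequence
\begin{equation}\label{ss}
\bigoplus_{E\ \text{covering},\ \#E=s}H_q(U_E)\ \Longrightarrow\ \sH_{s+q}(g;m,n).
\end{equation}
Let $p_l(t):=\prod_{i=2}^{l}(1+it)$ be the Poincar\'e polynomial of $\cM_{0,l+2}$.

\subsubsection{\bf Proposition}
{\em For $n\geq 1$ one has}
\begin{equation}\label{genus0}
\sum_q \dim\sH_{n+1+q}(0;2,n)\,t^q=p_n(t)+t\sum_{l=1}^{n-1}\binom{n}{l}p_l(t)\,p_{n-l}(t).
\end{equation}

\begin{proof}
Write $\cM=\cM_{0,n+2}$. If $E$ is connected, then $U_E=\cM$. A disconnected covering $E$ has $n$
elements. It joins a non-empty proper subset $J\subset I$ to the first out-point, and $I\setminus J$ to
the second one. In this case
$$
U_E=\cM\cup D_J,\qquad D_J=\cM_{0,\#J+2}\times\cM_{0,n-\#J+2}.
$$
Put the out-points at $0$ and $\infty$, and choose $i\in J$ and $i'\notin J$. The two forgetful maps and
the ratio $z_i/z_{i'}$ embed $U_E$ into $D_J\times\C$ as a neighbourhood of $D_J\times 0$. They send $\cM$
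into $D_J\times\C^*$. Hence the boundary map $H_{q+1}(U_E,\cM)\to H_q(\cM)$ is injective, and we get exact
sequences
$$
0\lon H_{q-1}(D_J)\lon H_q(\cM)\lon H_q(U_E)\lon 0 .
$$
So the $q$-th row of (\ref{ss}) is the quotient of $\sL\ot H_q(\cM)$ by the subcomplex
$\bigoplus_JH_{q-1}(D_J)$, which lies in the column $s=n$. By (\ref{HL}) the homology of this row lies in
the column $s=n+1$ and is $H_q(\cM)\oplus\bigoplus_JH_{q-1}(D_J)$. There is no room for further
differentials.
\end{proof}

For $n=2$ and $n=3$ the polynomials are $1+4t$ and $1+11t+18t^2$.

\bigskip

{\Large
\section{\bf String topology properad in large genus}
}

\subsection{Arc systems with connected complement}
Let $R$ be either $S$ or a region of a bipartite system. In the second case $R$ has both in-corners and
out-corners, and it may contain marked points in its interior. Let $h_R$ be the genus of $R$, and $n_R$
the number of its interior in-points.

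\sip

Consider the bipartite systems in $R$ which have connected complement and cover the interior marked
points. If there are no such points, the empty system is included. These systems span a complex, as in
\S \ref{arcs}. Let $\sC(R)$ be its coinvariants under the orientation preserving homeomorphisms fixing
$\p R$ and the marked points.

\sip

A {\em pattern}\, on $R$ is an abstract multigraph on the set of corners and interior marked points, in
which every edge joins an in-vertex to an out-vertex and no interior point is isolated. It is equipped
with a linear order of the edges at each corner, and a cyclic order at each interior point. Isomorphism
classes of patterns, oriented by an ordering of the edges, span a complex $\sD(R)$ whose differential
deletes edges. Every arc system has a pattern, so there is a chain map $\sC(R)\to\sD(R)$.

\subsubsection{\bf Lemma}\label{patterns}
{\em The map $\sC(R)\to\sD(R)$ is injective, and it is bijective in degrees $a\leq h_R+n_R$.}

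\begin{proof}
Let $R$ have $c$ boundary components and $p$ interior marked points. A pattern with $a$ edges determines a
surface $\nu$, made of a collar of $\p R$, of $p$ discs and of $a$ bands. Let $c'$ be the number of
boundary components of $\nu$ outside $\p R$. To realize the pattern one must glue to them a connected
surface of genus $h'$, where the Euler characteristic forces
$$
2h'=2h_R+c+p-a-c'.
$$
By the classification of surfaces, any isomorphism between the patterns of two systems extends to a
homeomorphism of $R$. This proves injectivity.

Before any band is attached there are $c+p$ free boundary components, and each band changes their number
by $\pm1$. So $h'$ is an integer, and the pattern is realized if $h'\geq 0$. Attach first one band at each
interior in-point. Each of these $n_R$ bands lowers the number, so $c'\leq c+p+a-2n_R$. Hence
$h'\geq h_R+n_R-a$.
\end{proof}

\subsubsection{\bf Lemma}\label{HD}
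{\em If $R\neq S$, the complex $\sD(R)$ is acyclic. The Poincar\'e series of $H_\bu(\sD(S))$ is
$t^{N-1}(1-t^2)^{-N}$.}

\begin{proof}
If $R\neq S$, fix an in-corner and an out-corner. Adding an edge which comes first at both of them is a
contracting homotopy.

For $Q\subset P$ let $\sD_Q$ be the version of $\sD(S)$ with linear instead of cyclic orders at the points
of $Q$. Passing to the ends of edges gives a map $\sD_P\to\sL$. We claim that it is a quasi-isomorphism.
For $T\subset P$, consider the complex of all linearly ordered bipartite multigraphs on $T$, with isolated
points allowed. If $T$ meets both $I$ and $O$, it is acyclic by the homotopy just described. Otherwise it
is spanned by the empty graph. The same is true of the augmented chains of the simplex on
$(T\cap I)\times(T\cap O)$. The claim follows by induction on $\#T$, as in Proposition \ref{resolutions}.
By (\ref{HL}), $H_\bu(\sD_P)$ has Poincar\'e series $t^{N-1}$.

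We now remove the linear orders one at a time, by the argument which gives A.\ Connes' periodicity
sequence. For $p\notin Q$ let $\sD'$ be spanned by the generators of $\sD_Q$ with a distinguished edge $e$
at $p$, which the differential does not delete. This complex is contracted by adding a copy of $e$
immediately after $e$ at both of its ends. There is a sequence of chain maps
$$
0\lon\sD_Q\lon\sD'\lon\sD_{Q\cup p}\lon\sD_Q\lon 0 .
$$
The first map sums over the choices of $e$. The second one takes the linear order starting with $e$ minus
the linear order ending with $e$; the terms deleting $e$ cancel in this difference. The third one forgets
the linear order at $p$. Over each graph this is the exact sequence $0\to\K\to C_1\to C_0\to\K\to 0$ of a
subdivided circle. It stays exact after twisting by the orientation and dividing by the finite
automorphism group. So we obtain a long exact sequence
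$$
\cdots\to H_a(\sD_{Q\cup p})\to H_a(\sD_Q)\to H_{a-2}(\sD_Q)\to H_{a-1}(\sD_{Q\cup p})\to\cdots
$$
Suppose that $H_\bu(\sD_{Q\cup p})$ lies in degrees congruent to $N-1$ modulo $2$. By induction on $a$, so
does $H_\bu(\sD_Q)$. The sequence then splits into short exact ones, and the Poincar\'e series gets divided
by $1-t^2$. After $N$ steps we reach $\sD_\emptyset=\sD(S)$.
\end{proof}

\subsection{Separating arcs}
We reduce $\sB_G$ to systems with connected complement. The idea of isolating the separating arcs goes back
to J.\ Harer \cite{Har1}.

\subsubsection{\bf Theorem}\label{stable}
{\em Let $a<g+\max(m,n)$. Then}
$$
\dim\sH_a(g;m,n)=
\begin{cases}
\binom{N-1+l}{l} & \text{if } a=N-1+2l,\ l\geq 0,\\
0 & \text{otherwise}.
\end{cases}
$$

\begin{proof}
By the symmetry between $m$ and $n$ we may assume that $a<g+n$. Filter $\sB_G$ by the number of regions. The
smallest term of the filtration is $\sC(S)$. By Lemmas \ref{patterns} and \ref{HD}, it has the stated homology
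in degrees $a<g+n$. So it suffices to show that the other graded pieces have no homology in degrees
$a\leq g+n$.

Let $\be$ have at least two regions. Let $\sigma\subset\be$ be the non-empty set of arcs which have different
regions on their two sides. The graded differential deletes only arcs outside $\sigma$. These arcs form, in each
region $R$ of $\sigma$, an arbitrary bipartite system which has connected complement and covers the interior
marked points. Hence the graded piece is a sum, over the orbits of $\sigma$, of the coinvariants of
$$
\det\sigma\ot\bigotimes_R\sC(R)
$$
under a finite group. By the two lemmas, $\sC(R)$ has no homology in degrees below $h_R+n_R$. So this summand has
none in degrees below $\#\sigma+\sum_R(h_R+n_R)$.

Let $n_\sigma=n-\sum_Rn_R$ be the number of in-points on $\sigma$. Cut $S$ along the arcs of $\sigma$ one by one,
starting with one arc at each of these in-points. The first $n_\sigma$ arcs form a forest, so they neither
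disconnect the surface nor lower its genus. Some later cut disconnects it, and does not lower the total genus
either. Any other cut lowers the total genus by at most one. Thus $\sum_Rh_R\geq g-(\#\sigma-n_\sigma-1)$, that is,
$$
\#\sigma+\sum_R(h_R+n_R)\geq g+n+1. \qedhere
$$
\end{proof}

By Corollary \ref{irr}, the space $K^{irr}_{g,N}$ with $N\geq 2$ therefore has the Betti numbers of
$({\mathbb{CP}}^\infty)^N$ in degrees below $g$.

\bigskip

{\Large
\section{\bf Operations on free loop spaces}
}

\subsection{$H^\bu(\ST_d)$ and the gravity properad}
By \cite{Me1}, $\ChGrav_d(g;m,n)$ is the chain complex of K.\ Costello's orbi-cell complex \cite{Co}, which is
homotopy equivalent to the orbifold $\cM_{g,N}$. In other words, $\sR$ is a projective resolution of the trivial
$G$-module. The $0$-cells are the graphs with univalent white and trivalent black vertices, and they have $a=n$.
So the part of $\Grav_d(g;m,n)$ of degree $a$ is $H_{a-n}(\cM_{g,N})$.

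\subsubsection{\bf Theorem}
{\em The morphism $\Grav_d(g;m,n)\to H^\bu(\ST_d(g;m,n))$ is zero for $m\geq 2$. For $m=1$ it is the map
$H_\bu(\cM_{g,N})\to H_\bu(K_{g,N}^{irr})$ induced by the inclusion.}

\begin{proof}
The morphism is obtained from $\sR\to\sB^{in}\to\sB$ by taking coinvariants. The complex $\sR$ is bounded and
projective, and $\sB\to\sL$ is a quasi-isomorphism by Proposition \ref{resolutions}. Hence an equivariant map
$\sR\to\sB$ is determined, up to equivariant homotopy, by the homotopy class of its composite with $\sB\to\sL$.

Our composite factors through the complex $\sL^{in}$ spanned by the subsets of $I\times O$ with no isolated
in-point. This is a tensor product of $n$ shifted chain complexes of a simplex, so its homology lies in degree $n$.
If $m\geq 2$, then $n\neq N-1$, and $\sL^{in}\to\sL$ is null-homotopic by (\ref{HL}). The homotopy is equivariant
because $G$ acts trivially on both complexes. This proves the first claim.

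If $m=1$, then $\sL$ is one-dimensional and $\sR\to\sL$ is the augmentation. Let $\cP^{fill}\subset\cP_{I\times O}$
consist of the systems all of whose regions are discs. Its order complex is contractible with finite stabilizers
\cite{Har2}. So $\sL\ot C_\bu(\cP^{fill})\subset\sA$ is another projective resolution of $\sL$, and is homotopy
equivalent to $\sR$. By the uniqueness above, (\ref{equiv}) identifies $\sR\to\sB$ with the inclusion of this
subcomplex. By Theorem \ref{KL}, on coinvariants this inclusion models $\cM_{g,N}\subset K^{irr}_{g,N}$.
\end{proof}

Thus every element of the gravity properad with at least two outputs acts on $\bar H_\bu^{S^1}(LM)$ by zero.

\subsection{On the kernel of the action}
Let $A$ be a Poincar\'e duality model of a simply connected closed $d$-manifold $M$. We recall from \cite{MW,Me2}
the representation $\rho_A$ of $\ST_{3-d}$ on the complex $\overline{Cyc}(\bar A^*[-1])$ of non-empty cyclic words,
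which computes $\bar H_\bu^{S^1}(LM)$. One puts the input words at the white vertices, and the cubic form
$(x,y,z)\mapsto\int xyz$ at the black ones. One then sums over the assignments of half-edges to distinct letters
which respect the cyclic orders. In each term the letters are paired along the edges, and the unused letters are
read off along the boundaries.

\sip

The first part of the next theorem is in the spirit of H.\ Tamanoi's vanishing theorem for stable operations
\cite{Ta}. The second part uses the standard device of detecting a graph by words in distinct letters.

\subsubsection{\bf Theorem}
(i) {\em If $a<k$, then $\sH_a(g;m,n)$ acts by zero for every $M$ and every model $A$.}

(ii) {\em Let $d\geq 4$, let $M$ be the connected sum of $3k$ copies of $S^2\times S^{d-2}$, and let
$A=H^\bu(M)$. Then the map
$$
\rho_A:\sH_{2k}(g;m,n)\lon
\Hom\big(\bar H_\bu^{S^1}(LM)^{\ot n},\bar H_\bu^{S^1}(LM)^{\ot m}\big)
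$$
is injective.}

\begin{proof}
(i) For a system of $a$ arcs covering $P$ one has $N-a+\sum_R\chi(R)=2-2g$, so $\sum_R\chi(R)=a-k$. If $a<k$, some
region has negative Euler characteristic. The corresponding connected black subgraph has $v$ vertices and $e>v$
internal edges. Under $\rho_A$ it becomes a multilinear form on $A$, with one argument for each leg. Its vertices
have degree $-d$ and its edges have degree $d$. So the form can be non-zero only on arguments of total degree
$d(v-e)<0$. Since $A$ is non-negatively graded, it vanishes.

(ii) The manifold $M$ is formal, so $A$ is a model of it. The space $\bar A^*[-1]$ has a basis $x_l,y_l$
($1\leq l\leq 3k$) and $\omega$. The only non-zero pairings between these letters are those of $x_l$ with $y_l$.
The differential kills $x_l$ and $y_l$, and replaces $\omega$ by $\sum_l\pm[x_l,y_l]$. Hence words without $\omega$
are cycles. Every term of a boundary contains some $y_l$, so no non-zero combination of tensors of words in the
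$x_l$ alone is a boundary.

A non-zero class in $\sH_{2k}$ is a non-zero linear combination $z$ of graphs without black vertices. Choose a graph
$\Ga$ occurring in $z$. It has $k$ edges and $2k$ corners, and we use these as the values of the index $l$. Write
$x_e$ and $y_e$ on the two halves of each edge $e$, and $x_c$ in each corner $c$. Reading around the vertices gives
cycles $w_1,\dots,w_n$. Reading the corner letters along the boundaries gives words $u_1,\dots,u_m$. All these cyclic
words are non-zero, since their letters are distinct.

Apply a graph $\Ga'$ occurring in $z$ to $w_1\ot\dots\ot w_n$. In a non-zero term its $k$ edges must use all $k$ pairs
$(x_e,y_e)$. So such terms correspond to the isomorphisms $\Ga'\to\Ga$ preserving the labels of the vertices. Each of
them is, up to sign, a permutation of $u_1\ot\dots\ot u_m$, and the permutation is trivial exactly when the labels of
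the boundaries are preserved as well. The automorphisms of $\Ga$ preserve its orientation, because $\Ga\neq 0$. Hence
the coefficient of $u_1\ot\dots\ot u_m$ in $\rho_A(z)(w_1\ot\dots\ot w_n)$ is $\pm\#\Aut(\Ga)$ times the coefficient of
$\Ga$ in $z$. The output is non-zero and involves only the letters $x_c$, so it is not a boundary.
\end{proof}

All compositions of the string bracket and cobracket lie in the groups $\sH_{2k}$. By (ii), the properadic identities
which they satisfy on all simply connected closed manifolds of a fixed dimension $d\geq 4$ form exactly the kernel of
the morphism from $\LoB_{3-d}$ to the properad of ribbon graphs $\RGra_{3-d}$. This morphism is stated in \cite{MW} to
be injective.

\end{document}
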